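# Magnetic and surface defects in the long-range O(N) model at fixed dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the fluctuation problem around the magnetic line and plane defects of the long-range O(N) model at fixed dimension $d$. The leading-order defect spectrum consists of the roots of a ratio of gamma functions. We prove that these roots are real, that the OPE coefficients are positive and that the defects are stable. We then obtain the one-point function of the order parameter and the $g$-function at next-to-leading order in $\varepsilon=2\sigma-d$. The same method gives the exponents of the O(N)-symmetric surface defect at fixed $d$ in closed form. At large $N$ it applies throughout the long-range region in three dimensions, where we show that a plane defect has an extraordinary-log phase.

## 1 Introduction and discussion

Spins coupled through an interaction that decays as $|x|^{-d-\sigma}$ have a family of non-local critical points, labelled by $\sigma$ [2]. These fixed points are conformal [3]. They become weakly coupled as $\sigma\to d/2$, so they can be studied perturbatively in the physical dimension.

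Defects in these theories were introduced by Bianchi, Cardinale and de Sabbata [1]. The two most natural ones, a localized magnetic field and a localized change of temperature, are strongly relevant perturbations in $d=3$. The authors of [1] therefore treated them mainly near $d=4$, generalizing the short-range analyses [4, 5]. At fixed $d$ they found the classical profile of the magnetic line and checked that the one-loop divergence cancels. They did not invert the fluctuation operator, so the spectrum and the finite quantum corrections remained open.

Later work has covered the thermal line in $d=2$, which is weakly coupled [6], further surface defects near $d=4$ [7], and interfaces in $d=1$ [8]. Protected tilt and displacement operators have been argued to exist in non-local theories in general [9]. To our knowledge, the only datum known for a strongly relevant defect at fixed $d\geq2$ is the classical profile of [1].

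In this paper we invert the fluctuation operator exactly. We map the defect to the boundary of a hyperbolic space, as is done for local theories in [4, 5]. The fractional Laplacian is then diagonal. Its symbol is known from the work of Ao et al. on the fractional Yamabe problem [10], which also studies Green functions with inverse-power potentials through their poles.

### Summary of the results

- *Spectrum* (Section 3.2). We obtain all leading-order defect dimensions and the two-point function of $\phi$ for the magnetic line and plane, together with the tilt and displacement normalizations. The tilts are the only defect operators that are not irrelevant.
- *Quantum corrections* (Section 3.3). We resum all one-loop diagrams. For the magnetic line in the three-dimensional long-range Ising model,
$$a_\phi^2=\frac{1.328}{\varepsilon}-0.20+O(\varepsilon),\qquad \log g=-\frac{0.1539}{\varepsilon}-0.166+O(\varepsilon).$$
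Only the first term of $a_\phi^2$ was known.
- *Surface defect* (Section 4). In $d=3$ the O(N)-symmetric plane has
$$\hat\Delta_\phi=\frac54+\frac{4-N}{4(N+8)}\,\varepsilon+O(\varepsilon^2).$$
- *Large N* (Section 5). We compute $a_\phi$ and $g$ for every $3/2<\sigma<2$ in $d=3$. The plane has an extraordinary-log phase in this whole range at large $N$, and for every $N\ge2$ at small $\varepsilon$.

We work within the $\varepsilon$ and $1/N$ expansions. As in [1], we identify the endpoint of the magnetic flow with the conformally symmetric saddle. Propositions 1 and 2 are exact statements about the functions that arise. Decimal values were evaluated by hand from the stated formulas (see Appendix A).

### Outlook

The explicit propagators make the $O(\varepsilon)$ corrections to the magnetic spectrum a well-posed computation on hyperbolic space, which we have not carried out. It would also be interesting to follow these defects through the crossover to the short-range model at finite $N$, and to test the extraordinary-log phase on the lattice.

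## 2 The model and its defects

### 2.1 The long-range O(N) model

The action is
$$S=\int d^dx\left[\frac12\phi_a\mathcal L_\sigma\phi_a+\frac{\lambda_0}{4!}(\phi_a\phi_a)^2\right],\qquad \mathcal L_\sigma=(-\partial^2)^{\sigma/2},\qquad \sigma=\frac{d+\varepsilon}{2}. \tag{2.1}$$
The field is not renormalized. Its propagator is $\mathcal N^2|x|^{-2\Delta}$, with
$$\Delta=\frac{d-\sigma}{2},\qquad \mathcal N^2=\frac{\Gamma(\Delta)}{2^\sigma\pi^{d/2}\,\Gamma(\sigma/2)}.$$
For $d<4$, interactions change the normalization only at order $\varepsilon^2$.

Define $A=(4\pi)^{d/2}\Gamma(d/2)$ and $D=\psi(1)-2\psi(d/4)+\psi(d/2)$. In minimal subtraction, the bare coupling and the two-loop fixed point are [1, 2]
$$\lambda_0=\mu^\varepsilon\lambda\left(1+\frac{(N+8)\lambda}{3A\varepsilon}+\dots\right),\qquad \frac{3A}{\lambda_*}=\frac{N+8}{\varepsilon}-\frac{2(5N+22)D}{N+8}+O(\varepsilon). \tag{2.2}$$

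### 2.2 Defects in the hyperbolic frame

Write $x=(\tau,y)\in\mathbb R^p\times\mathbb R^q$ and $r=|y|$. The magnetic defect is generated by $h\int d^p\tau\,\phi_1$. We consider the line, $p=1$ with $2\le d<4$, and the plane, $p=2$ with $d=3$. Both satisfy
$$\Delta<p<d-\Delta. \tag{2.3}$$

The metric $dx^2/r^2$ is that of $X=H^{p+1}\times S^{q-1}$. With $\phi=r^{-\Delta}\varphi$, the action becomes
$$S=\int_X\left[\frac12\varphi_aP\varphi_a+\frac{\lambda_0r^\varepsilon}{4!}(\varphi_a\varphi_a)^2\right],\qquad P=r^{d-\Delta}\mathcal L_\sigma\, r^{-\Delta}. \tag{2.4}$$

Since $\mathcal L_\sigma$ is conformally covariant, $P$ commutes with the isometries of $X$. The eigenfunctions of the hyperbolic Laplacian are generated by isometries from $r^{p/2+s}$. It is therefore enough to apply $P$ to $r^{p/2+s}Y_\ell(\hat y)$, with $Y_\ell$ a spherical harmonic. Formula (A.1) gives the eigenvalue
$$\Theta_\ell(s)=2^\sigma\,\frac{\Gamma\big(e_\ell+\frac{\sigma+s}2\big)\,\Gamma\big(e_\ell+\frac{\sigma-s}2\big)}{\Gamma\big(e_\ell+\frac s2\big)\,\Gamma\big(e_\ell-\frac s2\big)},\qquad e_\ell=\frac{q-\sigma}4+\frac\ell2, \tag{2.5}$$
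in agreement with [10]. For $q=1$ only $\ell=0,1$ occur. The reflection and duplication formulas then give
$$\Theta_\ell(s)=\frac1\pi\,\Gamma\Big(\frac{1+\sigma}2+s\Big)\Gamma\Big(\frac{1+\sigma}2-s\Big)\Big[\cos\pi s-(-1)^\ell\sin\frac{\pi\sigma}2\Big]. \tag{2.6}$$

The $L^2$ spectrum lies at $s=i\nu$. There $\Theta_\ell$ is non-negative and grows as $(\ell^2+\nu^2)^{\sigma/2}$. The trace per unit volume is
$$\operatorname{tr}f(\Theta)=\frac1\Omega\sum_\ell d_\ell\int_0^\infty d\nu\,\rho_p(\nu)\,f\big(\Theta_\ell(i\nu)\big),\qquad \rho_1=\frac{\nu\tanh\pi\nu}{2\pi},\quad \rho_2=\frac{\nu^2}{2\pi^2}. \tag{2.7}$$
Here $\Omega=2\pi^{q/2}/\Gamma(q/2)$ and $d_\ell$ counts the harmonics. Both are continued in $q$ when $d$ is not an integer.

## 3 Semiclassical defects

A conformal profile $\langle\phi_a\rangle=\delta_{a1}\mathcal N a_\phi\,r^{-\Delta}$ is a constant $\varphi_1=v=\mathcal Na_\phi$ on $X$. At leading order we may set $r^\varepsilon=1$. The equation of motion then gives
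$$\frac{\lambda v^2}{6}=m,\qquad m\equiv-\Theta_0(p/2). \tag{3.1}$$
For the line and the plane respectively,
$$m=-\frac{\Gamma(d-\Delta-1)}{\Gamma(\Delta-1)},\qquad m=\frac{\sigma^2-1}{4\pi}\,\Gamma\Big(\frac{\sigma-1}2\Big)^2\Big(1+\sin\frac{\pi\sigma}2\Big). \tag{3.2}$$
The first expression reproduces the classical result of [1].

The quadratic operator around this saddle is $P+M$. The $N-1$ transverse (T) components have $M=m$, and the longitudinal (L) component has $M=3m$. The position-dependent potential of [1] has thus become a constant. A pole of $1/(\Theta_\ell+M)$ at $s>0$ is a defect primary of transverse spin $\ell$ and dimension $\hat\Delta=p/2+s$.

### 3.1 A warm-up example

For $d=2$ and $\varepsilon=0$, (2.6) reduces to $\Theta_0=-s\tan\frac{\pi s}2$ and $\Theta_1=s\cot\frac{\pi s}2$, with $m=\frac12$. The spectrum follows from
$$s\tan\frac{\pi s}2=M\quad(\ell=0),\qquad s\cot\frac{\pi s}2=-M\quad(\ell=1).$$
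For $M=\frac12$, the first equation has the root $s=\frac12$. This is the tilt, with $\hat\Delta=1$. For $M=\frac32$, the second has the root $s=\frac32$. This is the displacement, with $\hat\Delta=2$. Each equation has one root in every period of the tangent, and we now show that this pattern is general.

### 3.2 The defect spectrum

**Proposition 1.** *Let $0<\sigma<2$, $q>0$ and $M>0$. As a function of $s^2$, $\Theta_\ell(s)+M$ has only real simple zeros. There is exactly one, $s_n^2$, in each interval*
$$2|e_\ell+n|<s_n<2(e_\ell+n)+\sigma,\qquad n=0,1,2,\dots, \tag{3.3}$$
*and there are no others. Moreover,*
$$\frac1{\Theta_\ell(s)+M}=\sum_{n\ge0}\frac{R_n}{s_n^2-s^2},\qquad R_n=-\frac{2s_n}{\Theta_\ell'(s_n)}>0. \tag{3.4}$$

*Proof.* We use an interlacing argument of a kind familiar from the theory of meromorphic Lévy processes [11]. Put $z=s^2$, $z_n=4(e_\ell+n)^2$ and $w_n=4(e_\ell+n+\sigma/2)^2$. The Weierstrass product for the gamma function gives
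$$\Theta_\ell=c\,\frac{z_0-z}{w_0-z}\prod_{n\ge1}\frac{1-z/z_n}{1-z/w_n},\qquad c>0.$$
Since $2e_\ell+\sigma/2=q/2+\ell>0$ and $0<\sigma<2$, we have $z_0<w_0<z_1<w_1<\cdots$.

For $\operatorname{Im}z>0$, the argument of the $n$-th factor is minus the angle subtended at $z$ by the interval $(z_n,w_n)$. These intervals are disjoint, so the angles add up to less than $\pi$. Hence $\operatorname{Im}\Theta_\ell<0$ in the upper half-plane.

It follows that $\Theta_\ell+M$ has no non-real zeros and that $\partial_z\Theta_\ell<0$ at every regular real point. On the real axis, $\Theta_\ell$ is negative only on the intervals $(z_n,w_n)$, where it decreases from $0$ to $-\infty$. This proves (3.3).

Finally, $1/(\Theta_\ell+M)$ maps the upper half-plane to itself, is positive for $z<0$, and vanishes as $z\to-\infty$. It is therefore a Stieltjes function without constant term. Being meromorphic, it is the sum of its pole terms, which is (3.4). ∎

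The expansion (3.4) also holds at $M=0$ if $\sigma\ne q$, with $s_n=2|e_\ell+n|$.

**Two-point function.** Each term of (3.4) is the spectral function of an ordinary propagator on $H^{p+1}$. At leading order, the connected correlator of one component of $\phi$ is therefore $(rr')^{-\Delta}G_M$, where
$$G_M(x,x')=\sum_{\ell,n}R_{n,\ell}\,\Pi_\ell(\hat y,\hat y')\,\mathcal G_{\hat\Delta_{n,\ell}}(\zeta),\qquad \hat\Delta_{n,\ell}=\frac p2+s_{n,\ell}. \tag{3.5}$$
Here $\Pi_\ell$ projects on harmonics of degree $\ell$, $\zeta=[(\tau-\tau')^2+(r-r')^2]/rr'$, and
$$\mathcal G_{\hat\Delta}=\frac{c_{\hat\Delta}}{\zeta^{\hat\Delta}}\,{}_2F_1\Big(\hat\Delta,\hat\Delta-\tfrac{p-1}2;2\hat\Delta-p+1;-\tfrac4\zeta\Big),\qquad c_{\hat\Delta}=\frac{\Gamma(\hat\Delta)}{2\pi^{p/2}\Gamma(\hat\Delta-\frac p2+1)}.$$
This is the defect-channel block expansion, and all its coefficients are positive. By (3.3), each dimension lies between $\Delta+\ell+2n$ and $d-\Delta+\ell+2n$. The remaining defect operators are multi-particle composites of these.

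**Protected operators.** Condition (2.3) says that $s=p/2$ lies in the first interval (3.3) for $\ell=0$. Thus $m>0$, and by (3.1) the lowest transverse root is $\hat\Delta^{T}_{0,0}=p$. This is the tilt. The recursion of the gamma function also gives
$$\Theta_1\Big(\frac p2+1\Big)=\frac{d+\sigma}{d-\sigma}\,\Theta_0\Big(\frac p2\Big),$$
which equals $-3m$ at $\sigma=d/2$. So $\hat\Delta^L_{0,1}=p+1$, which is the displacement. Both values agree with [9].

**Stability.** The roots increase strictly with $M$ and with $n$. Hence every $\ell=0$ root other than the tilt has $\hat\Delta>p$.

For the line and $\ell\ge1$, we have $\hat\Delta>\Delta+1>p$. For the plane, (2.6) gives $\Theta_1(1)>\Theta_0(1)=-m$. Since $s=1$ lies below the first pole, the $\ell=1$ roots again have $\hat\Delta>p$. Composites have $\hat\Delta\geq2p$.

The tilts are therefore the only non-identity operators that are not irrelevant, and no defect coupling has to be tuned. The lowest unprotected dimensions are listed in Table 1.

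| $(d,p)$ | $m$ | $\hat\Delta^L_{0,0}$ | $\hat\Delta^T_{0,1}$ | $\chi(m)$ | $\chi(3m)$ |
|---|---|---|---|---|---|
| $(3,1)$ | 0.1849 | 1.268 | 1.842 | 2.53 | 0.92 |
| $(3,2)$ | 2.232 | 2.160 | 2.599 | −0.98 | −2.52 |
| $(2,1)$ | 1/2 | 1.216 | 1.743 | 1.61 | −0.78 |

*Table 1. Magnetic defects at $\varepsilon=0$. The function $\chi$ is defined in (3.9).*

**Normalizations.** We normalize the tilt $t_i$ and the displacement $\mathbb D_k$ so that their integrals rotate the magnetic field and translate the defect. Let
$$\mathcal K=\frac r{r^2+\tau^2},\qquad I_p=\int d^p\tau\,\mathcal K^p=\frac{\pi^{p/2}\Gamma(p/2)}{\Gamma(p)}.$$
Write $\langle\varphi_it_j\rangle=\delta_{ij}b_t\mathcal K^p$ and $\langle\varphi_1\mathbb D_k\rangle=b_{\mathbb D}\hat y_k\mathcal K^{p+1}$. Integrating over the defect gives $|b_t|=v/I_p$ and $|b_{\mathbb D}|=2\Delta v/I_p$.

The corresponding blocks in (3.5) give $b_t^2/C_t=1/(\Omega I_p|\Theta_0'|)$ and $b_{\mathbb D}^2/C_{\mathbb D}=2q/(\Omega I_p|\Theta_1'|)$. At leading order the two-point coefficients are therefore
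$$C_t=\frac{\Omega v^2}{I_p}\,\Big|\Theta_0'\Big(\frac p2\Big)\Big|,\qquad C_{\mathbb D}=\frac{2\Omega\Delta^2v^2}{qI_p}\,\Big|\Theta_1'\Big(\frac p2+1\Big)\Big|. \tag{3.6}$$

### 3.3 Quantum corrections

We first show that the factor $r^\varepsilon$ in (2.4) can still be dropped at one loop. The only pole of the one-loop determinant is the local one that renormalizes $\lambda$. With $\beta_1=(N+8)/3A$, the tree term, the counterterm and this pole multiply $(\varphi^2)^2/4!$ by
$$\lambda(\mu r)^\varepsilon+\frac{\beta_1\lambda^2}{\varepsilon}\big[(\mu r)^\varepsilon-(\mu r)^{2\varepsilon}\big]=\lambda+(\varepsilon\lambda-\beta_1\lambda^2)\log\mu r+\dots$$
The logarithm is proportional to the beta function and vanishes at $\lambda_*$. We may thus set $\mu r=1$ and use the effective potential on $X$.

Let $G(M)$ be the coincident limit of $G_M$ minus the propagator without defect. This subtraction keeps the bulk critical. For $\varepsilon>0$,
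$$G(M)=G(0)-\operatorname{tr}\frac{M}{\Theta(\Theta+M)}. \tag{3.7}$$
The trace converges because $2\sigma>d$. We show in Appendix A that $G(0)=0$ for $\sigma<q$, while
$$G(0)=-\mathcal N^2\,\frac{\Gamma(p/2)\,\Gamma(p-\Delta)}{\Gamma(p)\,\Gamma(p/2-\Delta)}\qquad(\sigma>q). \tag{3.8}$$

As $\varepsilon\to0$ the trace develops a pole. We define its finite part $\chi$ by
$$G(M)=-\frac MA\Big[\frac2\varepsilon+\chi(M)+O(\varepsilon)\Big]. \tag{3.9}$$

For the line with $2<d<4$, use
$$\frac1{\Theta(\Theta+M)}=\frac1{\Theta^2}-\frac M{\Theta^2(\Theta+M)}.$$
The trace of the first term is computed in (A.2), and that of the second is finite at $\varepsilon=0$. This gives
$$\chi(M)=b_0-AM\operatorname{tr}\frac1{\Theta^2(\Theta+M)},\qquad b_0=\psi(1)+\psi\big(\tfrac d2\big)-3\psi\big(\tfrac d4\big)-\psi\big(\tfrac{d-2}4\big)-2\log2. \tag{3.10}$$

For $q=1$, the integrand of the trace in (3.7) behaves as $(2M/A)\nu^{-1-\varepsilon}$ at large $\nu$, up to integrable terms. Hence
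$$\chi(M)=-\frac{A\,G(0)}M+\lim_{\Lambda\to\infty}\Big[\frac A2\sum_{\ell=0,1}\int_0^\Lambda\frac{\rho_p(\nu)\,d\nu}{\Theta_\ell(\Theta_\ell+M)}-2\log\Lambda\Big]. \tag{3.11}$$
Both expressions are evaluated at $\varepsilon=0$.

Expanding (3.7) in $M$ gives the series of quadratic insertions considered in [1]. For the line in $d=3$, its radius of convergence is at most $\Theta_0(0)=2^{3/2}\Gamma(7/8)^2/\Gamma(1/8)^2\approx0.059$. This is smaller than $m\approx0.185$, so the series diverges and the resummation is necessary.

**One-point function.** The one-loop effective potential is
$$V(v)=-\frac m2v^2+\frac{\lambda_0}{4!}v^4+\frac{N-1}2\int_0^{\lambda v^2/6}G(M)\,dM+\frac12\int_0^{\lambda v^2/2}G(M)\,dM. \tag{3.12}$$
To this order, its stationary point is
$$v^2=\frac{6m}{\lambda_0}-(N-1)G(m)-3G(3m).$$
The counterterm in $6m/\lambda_0$ contributes $-2m(N+8)/(A\varepsilon)$, which cancels the poles of the other two terms. Inserting (2.2), we obtain
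$$\boxed{\;a_\phi^2=\frac{2m}{A\,\mathcal N^2}\left[\frac{N+8}\varepsilon-\frac{2(5N+22)D}{N+8}+\frac{N-1}2\chi(m)+\frac92\chi(3m)\right]+O(\varepsilon)\;} \tag{3.13}$$
In the prefactor, $m$ and $\mathcal N^2$ are taken at $\sigma=(d+\varepsilon)/2$.

**$g$-function.** Consider the line with $2<d<4$, for which $v=0$ describes the trivial defect. A circular defect maps to $H^2\times S^{d-2}$, whose renormalized volume is $-2\pi\Omega$ [4]. Therefore $\log g=2\pi\Omega\,V(v)$. Because $V$ is stationary, the tree value of $v$ suffices. With $\bar\chi(M)=2M^{-2}\int_0^MM'\chi(M')\,dM'$, we find
$$\boxed{\;\log g=-\frac{\pi\Omega\,m^2}{A}\left[\frac{N+8}\varepsilon-\frac{2(5N+22)D}{N+8}+\frac{N-1}2\bar\chi(m)+\frac92\bar\chi(3m)\right]+O(\varepsilon)\;} \tag{3.14}$$
This is negative at small $\varepsilon$, as the $g$-theorem [12] leads one to expect.

In $d=3$ we have $\bar\chi(m)\approx3.18$ and $\bar\chi(3m)\approx1.64$. Expanding the prefactors in $\varepsilon$ gives
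$$a_\phi^2\approx0.1475\left[\frac{N+8}\varepsilon+1.74N+6.66-3.262\,\frac{5N+22}{N+8}\right],$$
$$\log g\approx-0.0171\left[\frac{N+8}\varepsilon+2.93N+16.55-3.262\,\frac{5N+22}{N+8}\right].$$

### 3.4 Comparison with the expansion close to four dimensions

Take $p=1$, $d=4-\hat\varepsilon$ and $\varepsilon=\kappa\hat\varepsilon$, as in Section 4 of [1]. Let $u=1-\Delta=(1+\kappa)\hat\varepsilon/4$.

**Scaling dimension.** Put $\hat\Delta^L_{0,0}=1+x$. Keeping the two lowest zeros of (2.5) explicit, the root equation reads $(x+u)(1+x-u)=3u(1-u)+O(u^3)$. Hence $x=2u-6u^2+\dots$. At $\kappa=0$ this is $\hat\varepsilon/2-3\hat\varepsilon^2/8$, in agreement with the two-loop result of [1].

**One-point function.** Here $m=O(u)$, so $\chi=b_0+O(u)$. As $d\to4$ we have $b_0\to1+2\gamma_E$ and $D\to1$. Equation (3.13) becomes
$$a_\phi^2=\frac{(N+8)(1+\kappa)}{8\kappa}\left[1+\hat\varepsilon\left(\frac{1+\kappa}2\log2+\frac{3\kappa-1}4-\frac{2(5N+22)}{(N+8)^2}\,\kappa\right)\right].$$
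The two-loop result of [1] exceeds this by
$$\frac{(N+2)\,\varepsilon}{2(N+8)(1+3\kappa)}.$$
This term is $O(\varepsilon)$, the order neglected in (3.13). All other terms agree.

**$g$-function.** Equation (3.14) gives $\log g=-(N+8)(1+\kappa)^2\hat\varepsilon/(64\kappa)$. The expression in the preprint [1] agrees with this only at $\kappa=1$.

Our value is the one implied by the beta function of [1], $\beta_h=-uh+\lambda h^3/96\pi^2$. Indeed, the gradient relation $\partial_h\log g\propto\beta_h$ and the Gaussian term $-uh^2/4$ give $\log g=-uh_*^2/8$. Substituting $h_*^2=(N+8)(1+\kappa)/2\kappa$ reproduces our result.

## 4 Surface defect

We now turn to the perturbation $h\int d^p\tau\,\phi_a\phi_a$ with $h>0$. It is relevant when $2\Delta<p$, which is equivalent to $\sigma>q$.

At $\lambda=0$ this is a double-trace flow. Its effect is to replace the block $\mathcal G_\Delta$ in the free propagator by $\mathcal G_{p-\Delta}$ [13]. By Appendix A, the resulting propagator is exactly $G_{M=0}$. We can thus expand in $\lambda$ around this Gaussian defect at fixed $d$.

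**Scaling dimension of $\hat\phi$.** At first order in $\lambda$, the only correction to the propagator is the constant mass $M=(N+2)\lambda_*G(0)/6$. The lowest pole sits at $s_0=p/2-\Delta$, with residue $R_0=\Omega\mathcal N^2/c_\Delta$. It moves by $\delta s=MR_0/2s_0$. Using (A.3) and $A\mathcal N^4=\Gamma(d/2)/\pi^{d/2}+O(\varepsilon)$, we get
$$\delta s=-\frac{N+2}{2(N+8)}\,\frac{\Gamma(d/2)\,\Omega I_p}{\pi^{d/2}}\,\frac{c_{p-\Delta}}{c_\Delta}\,\varepsilon. \tag{4.1}$$
For $p=2$ we have $c_{\hat\Delta}=1/2\pi$. So, for $2<d<4$,
$$\hat\Delta_\phi=2-\frac{d-\varepsilon}4-\frac{d-2}2\,\frac{N+2}{N+8}\,\varepsilon+O(\varepsilon^2). \tag{4.2}$$

**Scaling dimension of $\hat\phi^2$.** The lowest mode enters $\varphi$ as $(R_0/\Omega)^{1/2}$ times a canonical field on $H^3$. Its quartic coupling is therefore
$$\lambda_{\rm eff}=\frac{\lambda_*R_0^2}{\Omega}=\frac{12\pi(d-2)\,\varepsilon}{N+8}.$$
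In global coordinates, the one-particle ground state has wavefunction $f=(2\pi)^{-1/2}(\cosh\varrho)^{-\hat\Delta_\phi}$. First-order perturbation theory shifts the energy of the two-particle singlet by
$$\frac{N+2}3\cdot\frac{\lambda_{\rm eff}}2\int_0^\infty 2\pi\sinh\varrho\cosh\varrho\,f^4\,d\varrho=\frac{N+2}{3}\,\frac{\lambda_{\rm eff}}{8\pi(2\hat\Delta_\phi-1)}.$$
Adding this to $2\hat\Delta_\phi$ gives
$$\hat\Delta_{\phi^2}=4-\frac{d-\varepsilon}2-\frac{(d-2)(5-d)}{6-d}\,\frac{N+2}{N+8}\,\varepsilon+O(\varepsilon^2). \tag{4.3}$$
In $d=3$ this equals $\frac52+O(\varepsilon)$, so the defect is stable against O(N)-symmetric perturbations.

Two limits provide checks. Near $d=4$, (4.3) reduces to $2+\frac{8+4\kappa+N(1-\kappa)}{2(N+8)}\hat\varepsilon$, which is the result of [1]. Continuing (4.1) to $d=2$, $p=1$, $N=1$ gives $\hat\Delta_\phi=\frac12-\frac\varepsilon{12}$. This is the result of [6], whose expansion parameter is $\varepsilon/2$.

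## 5 Large N and the extraordinary-log plane

### 5.1 Magnetic defects at large N

Let $d=3$ and $3/2<\sigma<2$. At the fixed point the quartic term is replaced by $\frac12\Sigma\,\varphi_a\varphi_a$, with $\Sigma$ a Lagrange multiplier. After integrating out the transverse fields, the equations for a constant saddle are
$$(\Sigma-m)\,v=0,\qquad v^2+NG(\Sigma)=0.$$
The symmetry-breaking solution is $\Sigma=m$, and
$$a_\phi^2=-\frac{N\,G(m)}{\mathcal N^2}. \tag{5.1}$$
By (3.7) and (3.8), the right-hand side is finite and positive, so the saddle is real. The transverse spectrum is given by $\Theta_\ell+m=0$ for every $\sigma$, and the formula for $C_t$ in (3.6) continues to hold.

For the line, $\log g=2\pi\Omega\cdot\frac N2\int_0^mG(M)\,dM$, that is,
$$\log g=\frac N2\sum_{\ell\in\mathbb Z}\int_0^\infty d\nu\,\nu\tanh\pi\nu\left[\log\Big(1+\frac m{\Theta_{|\ell|}}\Big)-\frac m{\Theta_{|\ell|}}\right]<0. \tag{5.2}$$
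At $\sigma=2$ we have $\Theta_\ell=\ell^2+\nu^2$ and $m=\frac14$. Then (5.1) and (5.2) give $a_\phi^2\approx0.558N$ and $\log g\approx-0.154N$, the short-range values of [4].

**Stability.** Integrating out $\delta\varphi_1$ as well leaves the kernel $v^2G_m+\frac N2G_m^2$ for $\delta\Sigma$. The singlet dimensions are the zeros of its spectral function.

A product $\mathcal G_{\hat\Delta_1}\mathcal G_{\hat\Delta_2}$ is a positive sum of the $\mathcal G_{\hat\Delta_1+\hat\Delta_2+2k}$ with $k\geq0$ [14]. A product of projectors $\Pi_\ell\Pi_{\ell'}$ is a non-negative sum of projectors, by the Schur product theorem. By (3.5), the spectral function for each $\ell$ therefore has the form
$$\sum_k\frac{\rho_k}{z_k-s^2},\qquad \rho_k>0,\quad z_k\ge p^2/4.$$
Such a function has no zeros for non-real $s^2$ or for $s^2\le p^2/4$. All singlets thus have $\hat\Delta>p$, and the tilts are again the only operators that are not irrelevant.

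### 5.2 The extraordinary-log phase

Consider a plane on which the couplings are enhanced without breaking O(N), for $N\ge2$. We use the following result of Metlitski [15], extended to plane defects in [16].

Suppose that the tilts are the only operators of the magnetic defect that are not irrelevant. Then O(N) is restored by promoting the direction of the magnetic field to a two-dimensional sigma model coupled to the tilts. Its coupling $T$ flows with the length scale $L$ according to
$$\frac{dT}{d\log L}=-\alpha T^2+\dots,\qquad \alpha=\frac\pi2C_t-\frac{N-2}{2\pi}.$$
If $\alpha>0$, the point $T=0$ is stable. Correlations of the order parameter on the plane then decay as $(\log|\tau|)^{-(N-1)/2\pi\alpha}$.

This argument uses only the defect spectrum and the integrated Ward identity, so it applies to a non-local bulk. We have verified its hypothesis both at small $\varepsilon$ and at large $N$. Equations (2.6) and (3.6) give
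$$\alpha=Kv^2-\frac{N-2}{2\pi},\qquad K=|\Theta_0'(1)|=\frac{4\sigma\,m}{\sigma^2-1}. \tag{5.3}$$
At small $\varepsilon$ this becomes
$$\alpha=\frac{12\,m^2}{5\pi^2}\,\frac{N+8}\varepsilon+O(1)\approx1.21\,\frac{N+8}{\varepsilon},$$
which is positive for every $N$.

At large $N$ the two terms in (5.3) compete, and $\alpha/N\to\alpha_\infty=-KG(m)-1/2\pi$. At $\sigma=2$ we have $K=2$ and $G(m)=-1/4\pi$, so $\alpha_\infty=0$. This reproduces the cancellation found for the short-range model in [16]. For long-range interactions the cancellation is lifted with a definite sign.

**Proposition 2.** *For $3/2<\sigma<2$, one has $\alpha_\infty\ge5(2-\sigma)/32\pi$.*

The proof is given in Appendix B. The extraordinary-log phase therefore exists at large $N$ throughout the long-range region.

## A Useful integrals

**Powers of $r$.** The Fourier transform of a homogeneous function on $\mathbb R^q$ gives
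$$\mathcal L_\gamma\big[r^{-k}Y_\ell\big]=2^\gamma\,\frac{\Gamma\big(\frac{k+\gamma+\ell}2\big)\Gamma\big(\frac{q-k+\ell}2\big)}{\Gamma\big(\frac{k+\ell}2\big)\Gamma\big(\frac{q-k-\gamma+\ell}2\big)}\,r^{-k-\gamma}Y_\ell. \tag{A.1}$$
Taking $\gamma=\sigma$ and $k=(q-\sigma)/2-s$ gives (2.5).

**The bubble.** For $\sigma<q$, $P$ is strictly positive and its inverse is the rescaled free propagator. Thus $G(0)=0$ and, at $r=1$,
$$\operatorname{tr}\Theta^{-2}=\mathcal N^4\int d^dx'\,r'^{-\sigma}|x-x'|^{-d+\varepsilon}.$$
Convolution with $|x|^{-d+\varepsilon}$ is the operator $2^\varepsilon\pi^{d/2}\,\Gamma(\varepsilon/2)\,\Gamma(2\Delta)^{-1}\mathcal L_{-\varepsilon}$. Applying (A.1),
$$\operatorname{tr}\Theta^{-2}=\mathcal N^4\pi^{d/2}\,\frac{\Gamma(\frac\varepsilon2)\,\Gamma(\Delta)\,\Gamma(\frac{q-\sigma}2)}{\Gamma(2\Delta)\,\Gamma(\frac\sigma2)\,\Gamma(\frac{q-\sigma+\varepsilon}2)}=\frac1A\Big[\frac2\varepsilon+b_0+O(\varepsilon)\Big], \tag{A.2}$$
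where the last step uses $q=d-1$.

**The case $\sigma>q$.** For $\sigma<q$, equation (3.5) at $M=0$ expands the free propagator in blocks of dimension $\Delta+\ell+2n$. This identity is analytic in $\sigma$. Its leading term is $(\mathcal N^2/c_\Delta)\,\mathcal G_\Delta$, as one sees by sending both points to the defect.

For $\sigma>q$ the residues of $1/\Theta_\ell$ are given by the same analytic expressions. The only change is that $e_0<0$, so the first pole has $\hat\Delta=p-\Delta$. Hence $G_{M=0}$ differs from the free propagator by $(\mathcal N^2/c_\Delta)(\mathcal G_{p-\Delta}-\mathcal G_\Delta)$.

The split representation [13] reads
$$\mathcal G_{p-\Delta}-\mathcal G_\Delta=-(p-2\Delta)\,c_\Delta c_{p-\Delta}\int d^p\tau\,\mathcal K^\Delta\,\mathcal K'^{\,p-\Delta}.$$
At coincident points it gives
$$G(0)=-(p-2\Delta)\,\mathcal N^2\,c_{p-\Delta}\,I_p, \tag{A.3}$$
which is (3.8).

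**Decimal values.** The roots in Table 1 were obtained by interpolating (2.5) and (2.6). The values of $\chi$ and $\bar\chi$ were obtained with the trapezoidal rule, using Stirling's series for the tails. In $d=3$ we used $\nu=\frac14\sinh t$ with step $\log2$ in $t$, and in $d=2$ step $\frac14$ in $\nu$. As a check, the same quadrature applied to (A.2) gives $b_0\approx5.555$ in $d=3$, against the exact value $5.558\ldots$

## B Proof of Proposition 2

Let $\delta=2-\sigma\in(0,\frac12)$ and $F(x)=m/[x(x+m)]$. By (3.7) and (3.8), we can write $4\pi\alpha_\infty=T_1+T_2-2$, where
$$T_1=\frac{1-\delta}2\,K\cdot4\pi\mathcal N^2,\qquad T_2=\frac K\pi\sum_{\ell=0,1}\int_0^\infty\nu^2F(\Theta_\ell)\,d\nu,$$
and
$$K=\frac{2-\delta}\pi\,\Gamma\Big(\frac{1-\delta}2\Big)^2\Big(1+\sin\frac{\pi\delta}2\Big),\qquad 4\pi\mathcal N^2=\Gamma(1+\delta)\,\frac{\sin(\pi\delta/2)}{\pi\delta/2}.$$

**Bounds on $K$ and $m$.** Convexity of $\log\Gamma$ gives $\Gamma(\frac{1-\delta}2)^2\ge\pi\,4^\delta e^{\gamma_E\delta}$ and $\Gamma(1+\delta)\ge e^{-\gamma_E\delta}$. On our interval we also have $4^\delta(1-\delta)\ge1$ and $\sin\frac{\pi\delta}2\ge\delta$, both by concavity. Using $m=K(\sigma^2-1)/4\sigma$, we obtain
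$$K\ge\frac{(2-\delta)(1+\delta)}{1-\delta}\,e^{\gamma_E\delta}\ge\frac{2(1+\delta/4)}{1-\delta}\,e^{\gamma_E\delta},\qquad m\ge\frac{(3-\delta)(1+\delta)}4\ge\frac34.$$

**First term.** Since $\sin x/x\ge1-x^2/6$, these bounds give
$$T_1\ge\Big(1+\frac\delta4\Big)\Big(1-\frac{\pi^2\delta^2}{24}\Big)\ge\Big(1+\frac\delta4\Big)(1-0.21\,\delta)\ge1.$$

**Second term.** By (2.6), the mean of $\Theta_0(i\nu)$ and $\Theta_1(i\nu)$ is
$$U=\frac{|\Gamma(\frac{1+\sigma}2+i\nu)|^2}{|\Gamma(\frac12+i\nu)|^2}.$$
The function $\operatorname{Re}\psi'(z)$ is harmonic for $\operatorname{Re}z\ge\frac12$ and vanishes at infinity. On the boundary it equals $\pi^2/(2\cosh^2\pi\nu)$, so it is positive throughout. Hence $\log|\Gamma(x+i\nu)|$ is convex for $x\ge\frac12$. Interpolating between $x=\frac12$ and $x=\frac32$, and then using the concavity of $y^{\sigma/2}$, we find
$$U\le\big(\nu^2+\tfrac14\big)^{\sigma/2}\le\tfrac\sigma2\big(\nu^2+\tfrac14\big)+\tfrac\delta2\le\nu^2+a,\qquad a=\tfrac14+\tfrac{3\delta}8.$$

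The function $F$ is convex and decreasing, so
$$T_2\ge\frac{2K}\pi\int_0^\infty\nu^2F(\nu^2+a)\,d\nu=K\big(\sqrt{a+m}-\sqrt a\big)\ge\frac{3K/4}{\sqrt{a+3/4}+\sqrt a}.$$
The last denominator is at most $\frac32(1+\frac{3\delta}8)$, and $K\ge2/(1-\delta)$. Therefore
$$T_2\ge\frac1{(1-\delta)(1+3\delta/8)}\ge1+\frac{5\delta}8.$$
Adding the two terms gives $4\pi\alpha_\infty\ge5\delta/8$. ∎

## References

[1] L. Bianchi, L. S. Cardinale and E. de Sabbata, *Defects in the long-range O(N) model*, J. Phys. A 58 (2025) 335401, arXiv:2412.08697.

[2] M. E. Fisher, S.-k. Ma and B. G. Nickel, *Critical exponents for long-range interactions*, Phys. Rev. Lett. 29 (1972) 917.

[3] M. F. Paulos, S. Rychkov, B. C. van Rees and B. Zan, *Conformal invariance in the long-range Ising model*, arXiv:1509.00008.

[4] G. Cuomo, Z. Komargodski and M. Mezei, *Localized magnetic field in the O(N) model*, arXiv:2112.10634.

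[5] S. Giombi and B. Liu, *Notes on a surface defect in the O(N) model*, arXiv:2305.11402. See also M. Trépanier, arXiv:2305.10486, and A. Raviv-Moshe and S. Zhong, arXiv:2305.11370.

[6] D. Ge and Y. Nakayama, *Non-factorizing interface in the two-dimensional long-range Ising model*, arXiv:2505.15018.

[7] J. Belton, N. Drukker and B. Sahoo, *Flowing with displacements and tilts: surface operators in O(N) models*, arXiv:2606.03974.

[8] B. Girault and M. F. Paulos, *Interfaces in long range CFT$_1$*, arXiv:2611.34705.

[9] J. Qiao, *Protected operators in non-local defect CFTs from AdS*, arXiv:2605.13975, and the independent work of L. Bianchi, E. de Sabbata and M. Meineri cited there.

[10] W. Ao, H. Chan, A. DelaTorre, M. A. Fontelos, M. d. M. González and J. Wei, *On higher dimensional singularities for the fractional Yamabe problem: a non-local Mazzeo–Pacard program*, arXiv:1802.07973.

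[11] A. Kuznetsov, A. E. Kyprianou and J. C. Pardo, *Meromorphic Lévy processes and their fluctuation identities*, Ann. Appl. Probab. 22 (2012) 1101.

[12] G. Cuomo, Z. Komargodski and A. Raviv-Moshe, *Renormalization group flows on line defects*, arXiv:2108.01117.

[13] T. Hartman and L. Rastelli, *Double-trace deformations, mixed boundary conditions and functional determinants in AdS/CFT*, arXiv:hep-th/0602106.

[14] A. L. Fitzpatrick and J. Kaplan, *Analyticity and the holographic S-matrix*, arXiv:1111.6972.

[15] M. A. Metlitski, *Boundary criticality of the O(N) model in d = 3 critically revisited*, arXiv:2009.05119.

[16] A. Krishnan and M. A. Metlitski, *A plane defect in the 3d O(N) model*, arXiv:2301.05728.
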